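# Domain truncation for Maxwell's equations: a short proof and a necessary correction

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bögli, Ferraresso, Marletta and Tretter state that domain truncation for the dissipative Maxwell system pollutes only in an explicit subset of the real line, and approximates isolated eigenvalues away from that set and the essential spectrum. We show that this theorem is false as printed, even for truncation by balls. We then prove its full conclusion under two conditions on the truncating domains. The first cannot be dropped, and given the first, the second is necessary. The proof takes about a page and uses one partition of unity and the maximum principle.

## 1. Setting and results

For an open set $G\subset\mathbb R^3$, let $H_0(\operatorname{curl},G)$ be the closure of the test fields in $H(\operatorname{curl},G)$. The minimal and maximal curl are mutually adjoint, so
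$$S(E,H)=(i\operatorname{curl}H,\,-i\operatorname{curl}E),\qquad \mathcal D(G)=H_0(\operatorname{curl},G)\oplus H(\operatorname{curl},G),$$
is self-adjoint in $L^2(G)^6$.

Let $\Omega$ be an unbounded Lipschitz domain. An *exhaustion* is an increasing sequence of bounded Lipschitz domains $\Omega_n$ with union $\Omega$. Let $\varepsilon,\mu,\sigma$ be bounded measurable real symmetric matrix functions, with $\varepsilon,\mu$ uniformly positive and $\sigma\ge0$. Assume that they tend uniformly to $\varepsilon_\infty I,\mu_\infty I,0$ at infinity. After rescaling $E$, $H$ and the frequency by $\sqrt{\varepsilon_\infty}$, $\sqrt{\mu_\infty}$ and $\sqrt{\varepsilon_\infty\mu_\infty}$, we may assume $\varepsilon_\infty=\mu_\infty=1$. The Maxwell pencil is
$$V(z)=S-M(z)\ \text{ on }\mathcal D(\Omega),\qquad M(z)=\operatorname{diag}(z\varepsilon+i\sigma,\ z\mu),$$
and $V_n(z)$ is the same expression on $\mathcal D(\Omega_n)$.

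Call $z$ *approximated* if $\operatorname{dist}(z,\operatorname{spec}V_n)\to0$. The set of spectral pollution is
$$\mathrm{Poll}=\{z\notin\operatorname{spec}V:\ \liminf_n\operatorname{dist}(z,\operatorname{spec}V_n)=0\}.$$
The definition in [1] uses the full limit. Our upper bounds are therefore slightly stronger, and the examples in Section 4 work for both definitions.

### The known statement

Let $C$ be the operator $\operatorname{curl}\operatorname{curl}_0$ on the divergence-free fields in $L^2(\Omega)^3$. Put
$$\lambda_e=\inf\operatorname{spec}_{\rm ess}C,\qquad W=\{\omega\in\mathbb R:\omega^2\ge\lambda_e\}.$$
The set $W$ is the essential numerical range of the pencil $L_\infty(\omega)=C-\omega^2$; see the end of Section 2. The main theorem of [1], Theorem 2.4, asserts the following for every exhaustion.

* **(I)** $\mathrm{Poll}\subset W$.
* **(II)** Every isolated eigenvalue of $V$ outside $W\cup\Sigma$ is approximated. Here $\Sigma\subset i\mathbb R$ is the essential spectrum of the pencil $-z(z\varepsilon+i\sigma)$ compressed to gradients.

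The argument occupies Sections 4–8 of [1]. It uses a reduction to a quadratic pencil, the Helmholtz decomposition, the Maxwell compact embedding, discrete compactness, and limiting essential spectra of polynomial pencils and triangular operator matrices. An analogue for Drude–Lorentz media appears in [6]. I know of no other proof and no earlier correction.

### What is new

The first condition says that the truncation leaves bounded regions eventually untouched:

**(L)** For every $R$, $\ \Omega_n\cap B_R=\Omega\cap B_R$ for all large $n$.

Here $B_R=\{|x|<R\}$. Condition (L) holds for $\Omega_n=\Omega\cap B_n$ and, by compactness, for every exhaustion of $\mathbb R^3$.

For the second condition, define
$$\ell_{n,R}(z)=\inf\{\|(S-z)u\|:\ u\in\mathcal D(\Omega_n),\ \|u\|=1,\ u=0\text{ in }B_R\},$$
$$\ell(z)=\lim_{R\to\infty}\liminf_{n\to\infty}\ell_{n,R}(z),\qquad \Lambda=\{z:\ell(z)=0\}.$$
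The limit in $R$ is monotone. Since $|\operatorname{Im}z|\le\ell(z)\le\ell(w)+|z-w|$, the set $\Lambda$ is closed and real. It consists of the vacuum frequencies carried by the far parts of the $\Omega_n$, and depends only on the geometry. The condition is

**(G)** $\ \Lambda\subset W\cup\{0\}$.

**Theorem 1.** *Assume* (L).

* (a) $\mathrm{Poll}\subset\Lambda\setminus\{0\}\subset\mathbb R$.
* (b) *Every isolated point of $\operatorname{spec}V$ outside $\Lambda\setminus\{0\}$ is approximated.*
* (c) *If $\sigma=0$, then $\mathrm{Poll}=\Lambda\setminus\operatorname{spec}V$, and every point of $\operatorname{spec}V$ is approximated.*

*In particular,* (L) *and* (G) *imply* (I) *and* (II), *and $\Sigma$ need not be excluded in* (II).

**Theorem 2.** *Assume* (L).

* (a) *Assertions* (I) *and* (II) *hold for all admissible coefficients if and only if* (G) *holds.*
* (b) *Condition* (G) *holds if $\lambda_e=0$. This is the case if $\Omega$ contains arbitrarily large balls, as do $\mathbb R^3$, exterior domains and cones.*
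* (c) *Let $\Omega$ be the union of a bounded set and finitely many half-cylinders with bounded Lipschitz cross-sections and disjoint closures. Truncate along cross-sections or by the balls $B_n$. Then* (G) *holds and $\mathrm{Poll}=\emptyset$.*

Part (c) covers both waveguide examples in [1].

**Theorem 3.** *Assertion* (I) *is false in general.*

* (a) *It fails for a straight waveguide with $\varepsilon=\mu=I$, $\sigma=0$ and an exhaustion satisfying* (L).
* (b) *Without* (L), *pollution can be non-real.*
* (c) *It fails for a coiled waveguide with $\varepsilon=\mu=I$, $\sigma=0$ and $\Omega_n=\Omega\cap B_n$.*

So the printed theorem cannot be proved in its stated generality. Among exhaustions satisfying (L), we prove it for exactly those for which it is true. For $\sigma\ne0$, we do not decide whether (II) alone survives without (L), or at nonzero real eigenvalues in $\Lambda\setminus W$.

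**Credit.** The partition of unity is that of IMS localisation [5, Ch. 3]. Localised lower norms are used for band-dominated operators in [10]; see [9] for finite sections. The set $\Lambda$ is a spatially localised form of Bögli's limiting essential spectrum [2]. Conjugation symmetry is also used in [1]. The TEM and TE waveguide modes in Section 4 are classical [4, 8].

## 2. Proof of Theorem 1

Let
$$m(z)=\inf\{\|V(z)u\|:u\in\mathcal D(\Omega),\ \|u\|=1\},$$
and define $m_n$ likewise on $\Omega_n$. The functions $m_n$ are Lipschitz, with a constant independent of $n$.

The conjugation $J(E,H)=(\bar E,-\bar H)$ satisfies $V(z)^*=JV(z)J$. Hence if $V(z)$ is bounded below, so is its adjoint, and $V(z)$ is invertible. Thus $m=0$ on $\operatorname{spec}V$, and $m(z)=\|V(z)^{-1}\|^{-1}$ elsewhere. The same holds for $m_n$.

**Lemma 4.** *Under* (L), *for every $z\in\mathbb C$,*
$$\limsup_n m_n(z)\le m(z),\qquad \liminf_n m_n(z)=\min\{m(z),\ell(z)\}.$$

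*Proof.* Fix $z$ and put $\delta_R=\operatorname{ess\,sup}_{|x|>R}|M(z)-z|$. By hypothesis $\delta_R\to0$.

*Upper bounds.* The pairs $u=(E,H)\in\mathcal D(\Omega)$ with $E$ a test field are dense in the graph norm. The restriction $u_n$ of such a pair lies in $\mathcal D(\Omega_n)$ for large $n$. Moreover $\|u_n\|\to\|u\|$ and $\|V_n(z)u_n\|\to\|V(z)u\|$. Hence $\limsup m_n(z)\le m(z)$. Also $m_n(z)\le\ell_{n,R}(z)+\delta_R$, so $\liminf m_n(z)\le\ell(z)$.

*Lower bound.* Choose a smooth real function $\alpha$ with $\alpha=0$ on $[0,1]$, $\alpha=\pi/2$ on $[2,\infty)$ and $|\alpha'|\le2$. Put
$$\chi=\cos\alpha(|x|/R),\qquad\eta=\sin\alpha(|x|/R).$$
Then $u\mapsto(\chi u,\eta u)$ is an $L^2$ isometry, and $|\nabla\chi|^2+|\nabla\eta|^2\le4/R^2$.

Take $n$ so large that $\Omega_n\cap B_{3R}=\Omega\cap B_{3R}$, and let $u\in\mathcal D(\Omega_n)$ have norm one. Then $\chi u$, extended by zero, lies in $\mathcal D(\Omega)$. The field $\eta u$ lies in $\mathcal D(\Omega_n)$ and vanishes in $B_R$. The product rule $\operatorname{curl}(\chi F)=\chi\operatorname{curl}F+\nabla\chi\times F$ gives
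$$\big(V(z)\chi u,\ (S-z)\eta u\big)=\big(\chi V_n(z)u,\ \eta V_n(z)u\big)+r,\qquad\|r\|\le 2/R+\delta_R.$$
Taking norms and using the isometry on both sides,
$$\min\{m(z),\ell_{n,R}(z)\}\le\|V_n(z)u\|+2/R+\delta_R.$$
Take the infimum over $u$, then the lower limit in $n$, and let $R\to\infty$. ∎

Since the $m_n$ are uniformly Lipschitz, the lemma gives:
$$\text{if }z_n\to z\text{ and }m_n(z_n)\to0\text{ along a subsequence, then }z\in\operatorname{spec}V\cup\Lambda.\tag{1}$$
Note also that $0$ is an eigenvalue of $V$ and of every $V_n$, with eigenvectors $(0,\nabla\phi)$ for test functions $\phi$. So $0$ is approximated and is not in $\mathrm{Poll}$.

**(a)** Apply (1) with $z_n\in\operatorname{spec}V_n$.

**(b)** Let $\omega\notin\Lambda$ be isolated in $\operatorname{spec}V$. By the lemma, $m_n(\omega)\to0$. Let $U$ be any closed disc about $\omega$ so small that $\partial U$ misses $\operatorname{spec}V\cup\Lambda$.

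Suppose that $U$ misses $\operatorname{spec}V_n$ for infinitely many $n$. For these $n$, the maximum principle for the holomorphic function $V_n(\cdot)^{-1}$ gives $z_n\in\partial U$ with $m_n(z_n)\le m_n(\omega)\to0$. A subsequence converges in $\partial U$, contradicting (1). So $U$ meets $\operatorname{spec}V_n$ for all large $n$.

**(c)** If $\sigma=0$, then $V_n(z)=N^{1/2}(A_n-z)N^{1/2}$, where $N=\operatorname{diag}(\varepsilon,\mu)$ and $A_n=N^{-1/2}SN^{-1/2}$ is self-adjoint on $\Omega_n$. Thus $m_n(z)$ is comparable to $\operatorname{dist}(z,\operatorname{spec}V_n)$, uniformly in $n$. Both claims follow from the lemma. ∎

**The formula $W_e(L_\infty)=W$.** This is standard [3, Thm. 3.8], but we include the argument. By definition, $\omega\in W_e(L_\infty)$ means that $\langle Cx_k,x_k\rangle\to\omega^2$ for some weakly null unit vectors $x_k\in\operatorname{dom}C$. For $\lambda<\lambda_e$, the spectral projection of $C$ on $[0,\lambda]$ has finite rank. This forces $\omega^2\in[\lambda_e,\infty)$.

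Conversely, let $\omega\in W$, and let $x_k$ be a Weyl sequence for $C$ at $\lambda_e$. The operator $C$ is unbounded, as one sees by shrinking a divergence-free test field. So there are $y_k\to0$ with $\langle Cy_k,y_k\rangle=\omega^2-\lambda_e$. Normalising $x_k+y_k$ gives the required sequence.

This completes the proof of the corrected theorem. The remaining sections concern only its hypotheses.

## 3. Proof of Theorem 2

We use four elementary facts here and in Section 4.

**(F1) Squaring.** On $\Omega$ we have $S^2=\operatorname{diag}(T^*T,TT^*)$ with $T=\operatorname{curl}_0$. The two entries are unitarily equivalent off their kernels. Also $T$ vanishes on $\overline{\nabla C_c^\infty(\Omega)}$, the orthogonal complement of the divergence-free fields. Hence $0\ne\omega\in\operatorname{spec}S$ implies $\omega^2\in\operatorname{spec}C$, and likewise $\operatorname{spec}_{\rm ess}S\subset W\cup\{0\}$.

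**(F2) Perturbation.** Let $A$ be self-adjoint with no spectrum in a punctured neighbourhood of $0$. Let $P$ be the orthogonal projection onto $\ker A$. If $K$ is bounded and $PKP$ is invertible on $\ker A$, then $A-\tau K$ is invertible for small $\tau>0$. Indeed, its block on $(\ker A)^\perp$ has a uniformly bounded inverse, and the Schur complement is $-\tau PKP+O(\tau^2)$. The threshold for $\tau$ depends only on $A$ and on bounds for $\|K\|$ and $\|(PKP)^{-1}\|$.

**(F3) Change of variables.** Let $\Phi:G\to G'$ be a smooth orientation-preserving diffeomorphism with *distortion* $d=\sup|D\Phi^TD\Phi-I|\le\frac12$. The pull-back $\Phi^*F=D\Phi^T(F\circ\Phi)$ multiplies $L^2$ norms by $1+O(d)$, and
$$\operatorname{curl}\Phi^*F=(\det D\Phi)\,D\Phi^{-1}(\operatorname{curl}F)\circ\Phi=(I+O(d))\,\Phi^*\operatorname{curl}F.$$
It maps $\mathcal D(G')$ onto $\mathcal D(G)$, and $\nabla C_c^\infty(G')$ onto $\nabla C_c^\infty(G)$.

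**(F4) Reflection.** Extend $(E,H)\in\mathcal D$ across a flat face of a cylinder. Take tangential $E$ and normal $H$ odd, and the other components even. The extension lies in $\mathcal D$ of the doubled cylinder, because the tangential traces match. This operation commutes with $S$. It also preserves $\operatorname{div}E=0$, because the normal traces of $E$ match.

**Proof of (a).** Sufficiency is Theorem 1. Conversely, let $\omega\in\Lambda\setminus(W\cup\{0\})$. By (F1), $A=S-\omega$ is Fredholm on $\Omega$. The compression of $K=\omega e^{-|x|}$ to the finite-dimensional space $\ker A$ is definite, hence invertible.

Take $\sigma=0$ and $\varepsilon=\mu=(1+\tau e^{-|x|})I$. By (F2), $V(\omega)=A-\tau K$ is invertible for small $\tau>0$. Theorem 1(c) gives $\omega\in\mathrm{Poll}\setminus W$.

**Proof of (b).** If $\lambda_e=0$, then $W=\mathbb R$. If $\Omega$ contains arbitrarily large balls, translate and dilate a divergence-free test field into them. This gives weakly null unit fields $E_k$ with $\langle CE_k,E_k\rangle\to0$, so $\lambda_e=0$. (Compare [7].)

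**Proof of (c).** Let $\omega\in\Lambda$. There are $n_k\to\infty$ and unit fields $u_k\in\mathcal D(\Omega_{n_k})$ that vanish in $B_k$ and satisfy $(S-\omega)u_k\to0$. For large $k$, $u_k$ splits into one piece in each end. Keeping the piece with the smallest relative residual, we may assume that $u_k$ lives in one end. Use coordinates $(x_1,x')$ with that end along the positive $x_1$ direction.

If the cut is spherical, flatten it by pulling back under
$$(x_1,x')\mapsto\big(x_1\sqrt{1-|x'|^2/n_k^2},\ x'\big),\qquad0<x_1<n_k.$$
This map has distortion $O(1/n_k)$. Now reflect across the flat cut, extend by zero and normalise. We obtain unit fields $v_k\in\mathcal D(\Omega)$ whose supports escape to infinity, with $(S-\omega)v_k\to0$.

Hence $\omega\in\operatorname{spec}_{\rm ess}S\subset W\cup\{0\}$. Also $V(\omega)v_k\to0$. So $\Lambda\subset\operatorname{spec}V$, and $\mathrm{Poll}=\emptyset$. ∎

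## 4. Proof of Theorem 3

Let $Q=(0,\pi)^2$ and $Z=(0,\infty)\times Q$. By (F4), a divergence-free $E\in H_0(\operatorname{curl},Z)$ extends to a divergence-free field on $\mathbb R\times(\mathbb R/2\pi\mathbb Z)^2$. Each component is odd in $x_2$ or in $x_3$, so the zero transverse Fourier mode is absent. Plancherel's theorem gives $\|E\|\le\|\operatorname{curl}E\|$. Equivalently,
$$\operatorname{dist}\big(E,\nabla C_c^\infty(Z)\big)\le\|\operatorname{curl}E\|\qquad\text{for all }E\in H_0(\operatorname{curl},Z).\tag{2}$$
So $C\ge1$ on $Z$. By (F1), the set $(-1,1)\setminus\{0\}$ misses both $W$ and $\operatorname{spec}S$.

A cross-section with a hole carries lower frequencies. Let $Q'$ be a rectangle with a closed interior disc removed. Let $h\in H^1(Q')$ be harmonic, equal to $1$ on the circle and $0$ on the outer boundary. Put $\mathbf e=(0,\nabla h)$ and $\mathbf h=e_1\times\mathbf e$, where $e_1=(1,0,0)$. Both fields are curl-free, so for functions $f,g$ of $x_1$,
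$$S(f\mathbf e,\ g\mathbf h)=(-ig'\mathbf e,\ -if'\mathbf h).\tag{3}$$
The function $h$ is locally constant on $\partial Q'$. Hence $(f\mathbf e,g\mathbf h)\in\mathcal D((a,a')\times Q')$ whenever $f\in H_0^1(a,a')$ and $g\in H^1(a,a')$.

### (a) Pollution throughout the gap

Take $\Omega=Z$, $\varepsilon=\mu=I$ and $\sigma=0$. Fix a closed disc $\Delta\subset Q$, and put
$$\Omega_n=\big((0,2^{n+1})\times Q\big)\setminus\big([2^n,2^{n+1}]\times\Delta\big).$$
Each $\Omega_n$ is a box with a hole drilled halfway along it. These domains form an exhaustion satisfying (L).

Fix $\omega\in\mathbb R$ and $0\ne\phi\in C_c^\infty(1,2)$. In (3) take $Q'=Q\setminus\Delta$ and $f=g=e^{i\omega x_1}\phi(2^{-n}x_1)$. The resulting $u\in\mathcal D(\Omega_n)$ satisfies
$$\|(S-\omega)u\|=2^{-n}\frac{\|\phi'\|}{\|\phi\|}\,\|u\|.$$
By self-adjointness, every real $\omega$ is approximated. Hence $(-1,1)\setminus\{0\}\subset\mathrm{Poll}\setminus W$. ∎

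*Where the argument of [1] fails.* Its Lemma 7.4 asserts that divergence-free test fields are dense in the divergence-free part of $H_0(\operatorname{curl},\Omega_n)$. But every such test field has integral zero, whereas $\sin x_2\sin x_3\,e_1$ on the box $(0,n)\times Q$ does not. This failure of density is also recorded in [7, §3.1].

### (b) Non-real pollution

First consider the problem
$$-f''=\omega\big(\omega+is\mathbf 1_{(0,1)}\big)f,\qquad f(0)=f(X)=0,\tag{4}$$
with $s>0$ and $X>1$. Put $t=i\omega$ and $k^2=t(s-t)$. For $\operatorname{Re}t>0$, it has a nonzero solution exactly when
$$t\,\frac{\sin k}{k}+\cos k\,\tanh\big(t(X-1)\big)=0.$$
As $X\to\infty$, the left side converges locally uniformly in that half-plane to $F(t)=t\,\frac{\sin k}{k}+\cos k$. This function is entire, and $F(0)=1$.

Choose $a\in(\pi,3\pi/2)$ with $\tan a=a\tanh1$, and set
$$k_0=\frac{a+i}2,\qquad s=-\frac1{\cos a\,\sinh1}>0,\qquad t_0=s\cos^2k_0.$$
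The choice of $a$ gives $\sin 2k_0=-2k_0/s$, that is, $k_0=-s\sin k_0\cos k_0$. Hence $t_0(s-t_0)=k_0^2$ and $F(t_0)=0$. Moreover,
$$t_0=\tfrac s2\,(1+\cos a\cosh1-i\sin a\sinh1).$$
Since $|\cos a|<1/(a\tanh1)<\frac12$ and $\cosh1<2$, we have $\operatorname{Re}t_0>0$. Also $\operatorname{Im}t_0\ne0$, so $\omega_0=-it_0$ lies on neither axis. By Hurwitz's theorem, (4) has eigenvalues $\omega_X\to\omega_0$.

Now take $\Omega=Z$ and
$$\Omega_n=(0,n)\times Q_n,\qquad Q_n=\big((2^{-n},\pi)\times(0,\pi)\big)\setminus\Delta_n,$$
where $\Delta_n$ is a closed disc in $(2^{-n},2^{1-n})\times(0,\pi)$. This is an exhaustion. Let $\varepsilon=\mu=I$ and $\sigma=\tau s\mathbf 1_{\{x_1<1/\tau\}}I$.

By (3), $(f\mathbf e,-iz^{-1}f'\mathbf h)\in\ker V_n(z)$ whenever $z\neq0$, $-f''=z(z+i\sigma)f$ and $f(0)=f(n)=0$. This is (4) rescaled, with $X=\tau n$ and $z=\tau\omega$. So $\tau\omega_0$ is approximated.

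On the other hand, $V(\tau\omega_0)=S-\tau K$, where $\|K\|\le|\omega_0|+s$ and the self-adjoint part of $K$ is the nonzero scalar $\operatorname{Re}\omega_0$. Thus $\|(PKP)^{-1}\|\le1/|\operatorname{Re}\omega_0|$. By (F2), $\tau\omega_0\notin\operatorname{spec}V$ for small $\tau>0$. ∎

### (c) Truncation by balls

We coil the guide so that each large sphere shaves a corner off a long stretch of it. Write the square of side $\pi$ as $D=\{|x_2|+|x_3|<b\}$ with $b=\pi/\sqrt2$. Put $D_c=D\cap\{x_2<c\}$.

*Step 1: shaving lowers the cut-off frequency.* Use coordinates $(p,q)\in(0,\pi)^2$ along the sides of $D$, measured from the corner $(b,0)$. Then $D_{b/2}$ is the part where $p+q>\pi/2$.

The function $v=\cos p-\cos q$ satisfies $\int_D|\nabla v|^2=\int_Dv^2$. On the removed triangle $v^2<|\nabla v|^2$, because $1-\cos p<\sin p$ for $0<p<\pi/2$. By symmetry, $v$ has mean zero on $D_{b/2}$. So the first positive Neumann eigenvalue $\kappa^2$ of $D_{b/2}$ has $0<\kappa<1$. Let $\psi$ be a corresponding eigenfunction.

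Fix $\omega\in(\kappa,1)$, and put
$$E=e^{ix_1\sqrt{\omega^2-\kappa^2}}\,e_1\times\nabla\psi,\qquad H=-i\omega^{-1}\operatorname{curl}E.$$
On $\mathbb R\times D_{b/2}$ we have $\operatorname{div}E=0$ and $\operatorname{curl}\operatorname{curl}E=\omega^2E$, so $S(E,H)=\omega(E,H)$. The Neumann condition makes the tangential trace of $E$ vanish.

Given $\delta>0$, multiply by a slowly varying cut-off in $x_1$. For some $L$ this gives a unit field $u\in\mathcal D((-L,L)\times D_{b/2})$ that vanishes near $x_1=\pm L$ and satisfies $\|(S-\omega)u\|\le\delta$.

*Step 2: the coil.* Put $\rho=\sqrt{2x_1}$. Let $\Phi(x)$ be the point with spherical coordinates
$$r=\rho+x_2,\qquad\theta=\pi/2+x_3/\rho,\qquad\varphi=\rho.$$
For large $x_1$ and $|x_2|,|x_3|<\pi$, this map is injective. Indeed, equal images force $\rho-\rho'\in2\pi\mathbb Z$ and $|\rho-\rho'|<2\pi$. Also
$$(r\sin\theta\,d\varphi,\ dr,\ r\,d\theta)=(dx_1,dx_2,dx_3)+O(1/\rho),$$
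so $\Phi$ preserves orientation and has distortion $O(1/\rho)$.

Let $\Omega=\Phi((T,\infty)\times D)$, an unbounded Lipschitz domain, with $\varepsilon=\mu=I$ and $\sigma=0$. By (2) and (F3), $C\ge1-O(T^{-1/2})$ on $\Omega$. Fix $T$ so large that this bound exceeds $\omega^2$. Then $\omega\notin W\cup\operatorname{spec}V$.

The set $\Omega_n=\Omega\cap B_n$ corresponds to $\rho+x_2<n$. It is bounded and convex in the coordinates $(\rho,x_2,x_3)$, so it is a Lipschitz domain for all large $n$.

*Step 3: transplanting $u$.* Put $X_n=(n-b/2)^2/2$. The cross-section of $\Phi^{-1}(\Omega_n)$ at $x_1=X_n+\xi$ is $D_{b/2+\tau_n(\xi)}$, where
$$\tau_n(\xi)=\sqrt{2X_n}-\sqrt{2(X_n+\xi)}\longrightarrow0\quad\text{in }C^1[-L,L].$$
Choose $\beta\in C_c^\infty(0,b)$ equal to $1$ near $b/2$. Let $\Psi_\tau$ be the flow of the planar vector field $\beta(x_2)\,\big(1,\,-x_3/(b-x_2)\big)$. The flow preserves $x_3/(b-x_2)$, so it maps $D_{b/2}$ onto $D_{b/2+\tau}$ for small $|\tau|$. Therefore
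$$(\xi,x')\mapsto\Phi\big(X_n+\xi,\ \Psi_{\tau_n(\xi)}(x')\big)$$
maps $(-L,L)\times D_{b/2}$ onto the part of $\Omega_n$ with $|x_1-X_n|<L$. Its distortion tends to zero.

Transport $u$ by this map and extend by zero. By (F3) and self-adjointness, $\limsup_n\operatorname{dist}(\omega,\operatorname{spec}V_n)\le\delta$. Since $\delta$ is arbitrary, $\omega$ is approximated. Hence $\omega\in\mathrm{Poll}\setminus W$. ∎

## References

1. S. Bögli, F. Ferraresso, M. Marletta, C. Tretter, *Spectral analysis and domain truncation for Maxwell's equations*, J. Math. Pures Appl. 170 (2023), 96–135. Statements and numbering are quoted from arXiv:2208.13089.
2. S. Bögli, *Local convergence of spectra and pseudospectra*, J. Spectr. Theory 8 (2018); arXiv:1605.01041.
3. S. Bögli, M. Marletta, C. Tretter, *The essential numerical range for unbounded linear operators*, J. Funct. Anal. 279 (2020).
4. M. Costabel, M. Dauge, *Maxwell eigenmodes in product domains*, arXiv:1809.01509.
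5. H. Cycon, R. Froese, W. Kirsch, B. Simon, *Schrödinger Operators*, Springer, 1987.
6. F. Ferraresso, M. Marletta, *Spectral properties of the inhomogeneous Drude–Lorentz model with dissipation*, arXiv:2206.07644.
7. F. Ferraresso, M. Marletta, *Essential spectral geometry of the Maxwell system in unbounded domains*, arXiv:2609.20339.
8. N. Filonov, *Maxwell operator in a cylinder. Separation of variables*, arXiv:2012.01034.
9. M. Lindner, D. Schmeckpeper, *Finite sections: stability, spectral pollution and asymptotics of condition numbers and pseudospectra*, arXiv:2310.08447.
10. M. Lindner, M. Seidel, *An affirmative answer to a core issue on limit operators*, arXiv:1401.1300.
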